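\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\set}[2]{\{\,{#1} \mid {#2} \,\}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EZ}{E\mathcal{Z}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Relative boundaries as quotients]{Relative boundaries as quotients of $\EZ$--boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $G$ act properly and cocompactly on a compactified space $X$, and collapse the limit set of every left coset of every subgroup in a collection $\PP$. Tran proved that the resulting boundary is the relative boundary $\partial(G,\PP)$ if $X$ is $\CAT(0)$ or hyperbolic and $(G,\PP)$ is relatively hyperbolic. We replace both assumptions by a necessary and sufficient condition. For an arbitrary $\EZ$--compactification, the collapsed space is the Bowditch compactification of $(G,\PP)$ if and only if the limit sets are disjoint, the collapsed space is Hausdorff, and $G$ acts on it as a convergence group. More generally, a convergence quotient of an $\EZ$--compactification is geometrically finite if and only if all but countably many fibers are cell-like. We also extend Tran's theorem to compactifications defined by quasigeodesic combings.
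\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bow12}, Bowditch attached to each relatively hyperbolic pair $(G,\PP)$ a compact space $\partial(G,\PP)$, the relative boundary. Yaman \cite{Yam04} showed that the action on this space characterizes relative hyperbolicity. Another kind of boundary, the $\EZ$--boundary, was introduced by Bestvina \cite{Bes96} and Farrell--Lafont \cite{FL05}. It is defined by topological axioms that make no reference to curvature. Boundaries of $\CAT(0)$ groups and of hyperbolic groups are the basic examples.

Tran \cite{Tra13} compared the two notions for these basic examples. If $(G,\PP)$ is relatively hyperbolic and $G$ acts properly and cocompactly on a $\CAT(0)$ or hyperbolic space $X$, then $\partial(G,\PP)$ is obtained from $\partial X$ by collapsing the limit set of each peripheral coset. For which other boundaries is this true? And can relative hyperbolicity be recognized from the collapsed space, instead of being assumed?

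For a compactification $\bar X=X\cup Z$, we write $\bar X/\PP$ and $Z/\PP$ for the spaces obtained by collapsing the limit set of each coset $gP$, $P\in\PP$, to a point. We call $\bar X$ \emph{radial} if convergence to $Z$ is governed by a family of uniform quasigeodesics from a base point. Precise definitions are in Sections \ref{sec:comp} and \ref{sec:conv}.

\begin{main}
Let an infinite group $G$ act properly and cocompactly by isometries on a path connected proper metric space $X$. Let $\bar X=X\cup Z$ be a compactification, and let $\PP$ be a finite or countable collection of infinite subgroups of $G$. Consider the following statements.
\begin{enumerate}
\item $\PP$ is finite and $(G,\PP)$ is relatively hyperbolic.
\item Statement \textup{(1)} holds, and the identity of $X$ extends to a homeomorphism $\bar X/\PP\to X\cup\partial(G,\PP)$. In particular, $Z/\PP$ is $G$--equivariantly homeomorphic to $\partial(G,\PP)$.
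\item Distinct cosets $gP$ have disjoint limit sets, $\bar X/\PP$ is Hausdorff, and $G$ acts on $\bar X/\PP$ as a convergence group.
\end{enumerate}
If $\bar X$ is an $\EZ$--compactification, then \textup{(2)} and \textup{(3)} are equivalent. If $\bar X$ is radial, then \textup{(1)} and \textup{(2)} are equivalent.
\end{main}

All three statements are therefore equivalent for $\CAT(0)$ spaces, for Busemann spaces, and for spaces with an equivariant convex consistent bicombing. Tran's theorem is the implication (1)$\Rightarrow$(2) for $\CAT(0)$ and hyperbolic spaces. The hyperbolic case also follows from work of Gerasimov \cite{Ger12} and Gerasimov--Potyagailo, and Manning \cite{Man} gave a direct proof. Abbott--Behrstock--Russell \cite{ABR} proved an analogue for hierarchically hyperbolic boundaries. In the other direction, Dahmani \cite{Dah03}, Fukaya--Oguni \cite{FO} and de Souza \cite{dS} built boundaries by blowing up parabolic points.

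The main new implication is (3)$\Rightarrow$(2). Boundary criteria for relative hyperbolicity were given by Hruska--Kleiner \cite{HK05}, Behrstock--Hagen \cite{BeH16} and Abbott--Behrstock--Russell \cite{ABR}, and for Cannon--Thurston maps by Minsky--Wang \cite[Theorem F]{MW}. Each of them works in a specific nonpositively curved geometry, with flat, convex or quasiconvex peripheral pieces. Yaman's criterion requires every boundary point to be conical or bounded parabolic. Statement (3) contains none of these assumptions, and the members of $\PP$ are not even assumed to be finitely generated. We deduce the implication from a result in which no subgroups are given in advance.

\begin{thm}\label{thm:fibers}
Let $\bar X$ be an $\EZ$--compactification of $X$, and let $T$ be a compactification of $X$ on which $G$ acts as a convergence group. Suppose that the identity of $X$ extends to a continuous map $q\colon\bar X\to T$. Let $\Pi$ be the set of points whose fibers are not cell-like.
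\begin{enumerate}
\item If $\Pi$ is countable, then $T$ is the Bowditch compactification of a relatively hyperbolic structure on $G$, and $\Pi$ is its set of parabolic points.
\item Otherwise $\Pi$ contains a Cantor set, and $T$ is not a Bowditch compactification.
\end{enumerate}
\end{thm}

C.~Yang \cite{Yang}, and Ding--Zalloum \cite{DZ} using \cite{YY}, recently showed that a nonelementary convergence action with only countably many non-conical limit points is geometrically finite. This does not give Theorem \ref{thm:fibers}, because the fiber over a non-conical point can be a single point \cite{JKLO}. We do not use their result.

The difficulty is that an $\EZ$--compactification comes with no geodesics. We obtain a substitute from the Schauder fixed point theorem. Any two elements of $G$ are joined by a path in the Cayley graph such that, seen from each vertex, the two elements are either far apart or both close to a point of $\Pi$. Since $\Pi$ is countable, its points can be given rapidly shrinking neighborhoods whose translates interact like the edges of a tree. Each stretch of vertices of the second kind can then be replaced by one jump along a parabolic subgroup.

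We now describe some special cases. The first is $\PP=\emptyset$, where the $\mathcal Z$--set axiom takes the place of cocompactness on triples in Bowditch's characterization of hyperbolic groups \cite{Bow98}.

\begin{cor}\label{cor:abs}
If $G$ acts as a convergence group on an $\EZ$--compactification $X\cup Z$, then $G$ is hyperbolic and $Z$ is its Gromov boundary.
\end{cor}

In the two settings considered by Tran, we obtain converses that involve only the boundary.

\begin{cor}\label{cor:hyp}
Let $G$ be an infinite hyperbolic group.
\begin{enumerate}
\item An equivariant Hausdorff quotient of $\partial G$ in which only countably many points have more than one preimage is a relative boundary of $G$.
\item An infinite subgroup $H$ is quasiconvex and almost malnormal if and only if its distinct left cosets have disjoint limit sets and $\partial G/\{H\}$ is Hausdorff.
\end{enumerate}
\end{cor}

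\begin{cor}\label{cor:cat}
In the Main Theorem, let $X$ be $\CAT(0)$ and let $Z=\partial X$. Then statement \textup{(1)} holds if and only if distinct cosets $gP$ have disjoint limit sets, $\partial X/\PP$ is Hausdorff, and any two distinct points of $\partial X$ at Tits angle less than $\pi$ lie in the limit set of one such coset.
\end{cor}

Two examples show why the Main Theorem has two separate hypotheses. By Guilbault--Healy--Pietsch \cite[Theorem 1.6]{GHP}, a hyperbolic group $F_n\rtimes\mathbb Z$ has an $\EZ$--boundary that is the suspension of a Cantor set. Every homeomorphism of this space preserves the pair of poles, so it is not the Gromov boundary. Thus (1) does not imply (2) for all $\EZ$--compactifications, even when $\PP=\emptyset$. Next, the Cannon--Thurston map \cite{CT07} compactifies $\mathbb H^2$ by a $2$--sphere, with a convergence action of a closed surface group. Thus (3) does not imply (2) for all compactifications. This example also realizes the second case of Theorem \ref{thm:fibers}.

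Statement (3) asks for the convergence property on all of $\bar X/\PP$. For a general $\EZ$--compactification, we do not know whether it is enough to ask for it on $Z/\PP$.

\section{Some properties of compactifications}\label{sec:comp}

This section fixes notation and describes the two classes of compactifications in the Main Theorem. A reference for $\EZ$--compactifications is \cite{GM19}.

Throughout, $G$ and $(X,d_X)$ are as in the Main Theorem. Fix $o\in X$ and a compact set $K\ni o$ with $GK=X$. The set $S=\set{s\in G}{sK\cap K\neq\emptyset}$ is a finite symmetric generating set containing $1$. An \emph{$S$--path} is a sequence $g_0,\dots,g_r$ with $g_i^{-1}g_{i+1}\in S$. We write $g\to\infty$ when $g$ leaves every finite subset of $G$.

\begin{defn}
A \emph{compactification} of $X$ is a compact metrizable space that contains $X$ as a dense open subset, to which the action of $G$ extends, and in which $\diam(gL)\to0$ as $g\to\infty$ for every compact $L\subset X$. We call the last condition \emph{nullity}. The \emph{limit set} of $H\subset G$ is the set of boundary points in the closure of $Ho$.
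\end{defn}

By nullity, if a sequence in $X$ converges to a boundary point, then every sequence at bounded $d_X$--distance from it converges to the same point. In particular, every boundary point is a limit of points of $Go$.

\begin{defn}
A compactification $\bar X=X\cup Z$ is an \emph{$\EZ$--compactification} if $\bar X$ is an absolute retract and $Z$ is a $\mathcal Z$--set. The latter means that there is a homotopy $H_t\colon\bar X\to\bar X$ with $H_0=\mathrm{id}$ and $H_t(\bar X)\subset X$ for $t>0$. A nonempty compact set in $\bar X$ is \emph{cell-like} if each of its neighborhoods $U$ contains a neighborhood $V$ such that $V\hookrightarrow U$ is null-homotopic.
\end{defn}

\begin{rem}\label{rem:AR}
We use the following standard facts. Points are cell-like. For each open $U\subset\bar X$, the inclusion $U\cap X\hookrightarrow U$ is a homotopy equivalence. The space $X$ is an absolute retract, and its open subsets are absolute neighborhood retracts. Every continuous self-map of $\bar X$ has a fixed point. Finally, by composing $H_t$ with a contraction of $\bar X$, we may assume that $H_1$ is constant.
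\end{rem}

A \emph{$\lambda$--quasigeodesic} is a $(\lambda,\lambda)$--quasi-isometric embedding of a compact interval.

\begin{defn}
A compactification $\bar X=X\cup Z$ is \emph{radial} if $X$ is geodesic and, for some $\lambda\geq1$, there are $\lambda$--quasigeodesics $\gamma_x$ from $o$ to each $x\in X$ with the following properties. Whenever a sequence $x_n\in X$ converges to $z\in Z$:
\begin{enumerate}
\item[(R1)] every sequence $y_n\in\gamma_{x_n}$ with $d_X(o,y_n)\to\infty$ converges to $z$;
\item[(R2)] if $x_n'\in X$ also converges to $z$, then there are $y_n\in\gamma_{x_n}$ and $y'_n\in\gamma_{x'_n}$ with $d_X(o,y_n)-d_X(y_n,y_n')\to\infty$.
\end{enumerate}
\end{defn}

\begin{rem}
In a $\CAT(0)$ space, $x_n\to z$ means that the segments $[o,x_n]$ converge locally uniformly to the ray $[o,z)$. This gives (R1), and it gives (R2) with $d_X(y_n,y_n')$ bounded. The same is true for a space with an equivariant convex consistent geodesic bicombing. These are also $\EZ$--compactifications \cite{GM19,DL15}. In a hyperbolic space, $x_n\to z$ means that $[o,x_n]$ stays uniformly close to a ray $[o,z)$ for a time tending to infinity, so the Gromov compactification is radial. The compactification of a systolic complex \cite{OP09} has the same description, with good geodesics in place of geodesics.
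\end{rem}

\section{Some properties of convergence actions and relatively hyperbolic groups}\label{sec:conv}

Here we recall the dynamical definition of relative hyperbolicity, in a form adapted to compactifications. Let $T=X\cup M$ be a compactification. We denote a fixed metric on $T$ by $d$, its open balls by $B(a,r)$, and the stabilizer of a point $a$ by $G_a$.

\begin{defn}
We call $T$ a \emph{convergence compactification} if, whenever $g_no\to a\in M$ and $g_n^{-1}o\to b\in M$, the maps $g_n$ converge to $a$ uniformly on compact subsets of $T-\{b\}$. A point $a\in M$ is then \emph{non-conical} if $d(g^{-1}o,g^{-1}a)\to0$ as $g\to\infty$, and \emph{conical} otherwise.
\end{defn}

Since $G$ acts properly on $X$, this says exactly that $G$ acts on $T$ as a convergence group, and the conical points are the usual ones. From now on, $T$ is a convergence compactification.

\begin{lem}\label{lem:dyn}
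Let $g_n\to\infty$ in $G$.
\begin{enumerate}
\item If $t_n\to a$ in $T$ and $\liminf d(g_n^{-1}o,g_n^{-1}t_n)>0$, then $g_no\to a$.
\item If $c$ is non-conical and $g_nc=c'$ for all $n$, then $g_n\to c'$ uniformly on compact subsets of $T-\{c\}$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, pass to a subsequence with $g_no\to b\neq a$ and $g_n^{-1}o\to b'$. Then $g_n^{-1}t_n\to b'$, a contradiction. In (2), both $c$ and $c'$ are non-conical. Hence $g_no\to c'$ and $g_n^{-1}o\to c$.
\end{proof}

\begin{lem}\label{lem:bounded}
For a non-conical point $a$, the following are equivalent, and they imply that $G_a$ is infinite.
\begin{enumerate}
\item $G_a$ acts cocompactly on $M-\{a\}$.
\item $Go\subset G_aL$ for some compact $L\subset T-\{a\}$.
\item $G_a$ acts cocompactly on $T-\{a\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (3) implies (1), and it implies that $G_a$ is infinite because $a$ is not isolated in $T$.

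Assume (2). Let $L'$ be the closure of the union of the sets $gK$ with $go\in L$. By nullity, $a\notin L'$. The set $G_aL'$ contains $X$, and it is closed in $T-\{a\}$ by Lemma \ref{lem:dyn}(2). This gives (3).

Assume (1). If $M=\{a\}$, take $L=\{o\}$. Otherwise write $M-\{a\}=G_aC$ with $C$ compact. The point $g^{-1}a$ depends only on the coset $G_ag$. For each such coset choose $b_g\in M$ with $d(b_g,g^{-1}a)\geq\frac12\diam M$, and then choose the representative $g$ so that $gb_g\in C$. Let $L$ be the closure of the set of the points $go$ for these representatives. If $a\in L$, there are representatives with $g_no\to a$ and $g_n^{-1}o\to b$ for some $b$. As $a$ is non-conical, $g_n^{-1}a\to b$. So $b_{g_n}$ stays away from $b$, and $g_nb_{g_n}\to a\notin C$. This contradiction proves (2).
\end{proof}

A non-conical point satisfying these conditions is called \emph{bounded parabolic}.

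\begin{defn}
Let $\PP$ be a finite collection of infinite subgroups. The pair $(G,\PP)$ is \emph{relatively hyperbolic} if there is a convergence compactification $T=X\cup M$ in which every non-conical point is bounded parabolic, and $\PP$ consists of the stabilizers of a set of orbit representatives of these points. Then $T$ is the \emph{Bowditch compactification} and $M=\partial(G,\PP)$ is the \emph{relative boundary}.
\end{defn}

This agrees with the other definitions of relative hyperbolicity, and $T$ is determined by $(G,\PP)$. See \cite{Bow12,Yam04} and \cite[Theorem 5.1]{Hru10}. We need two more known results.

\begin{lem}[Tukia, {\cite[Theorem 3A]{Tuk98}}]\label{lem:tukia}
If $G_a$ is infinite and contains no loxodromic element, then $a$ is non-conical.
\end{lem}

\begin{lem}[Gerasimov \cite{Ger12}, Karlsson \cite{Kar03}]\label{lem:vis}
Let $X$ be geodesic and let $T$ be a Bowditch compactification. For all $\lambda\geq1$ and $\eta>0$ there is $R$ such that every $\lambda$--quasigeodesic in $X$ whose endpoints are at $d$--distance at least $\eta$ passes within $d_X$--distance $R$ of $o$.
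\end{lem}

\begin{proof}
Give each edge of the Cayley graph at distance $r$ from $1$ the length $\mu^r$. Gerasimov's Map Theorem states that, for a suitable $\mu\in(0,1)$, the orbit map extends continuously from the resulting compact completion of $G$ to $T$. A $\lambda$--quasigeodesic in $X$ is uniformly close to the image of a $\lambda'$--quasigeodesic edge path, where $\lambda'$ depends only on $\lambda$. Suppose this path has distance $r$ from $1$. Counting from a closest vertex, its $i$th vertex has distance at least $\max\{r,|i|/\lambda'-\lambda'-r\}$ from $1$. Its rescaled length is therefore $O\bigl((r+1)\mu^r\bigr)$. By uniform continuity and nullity, the endpoints of the original quasigeodesic are at $d$--distance less than $\eta$ once $r$ is large.
\end{proof}

\section{The connection between cell-like fibers and the Cayley graph}\label{sec:paths}

In this section, $q\colon\bar X\to T=X\cup M$ is as in Theorem \ref{thm:fibers}. Since $X$ is dense and locally compact, $q$ is equivariant and surjective, and $q^{-1}(M)=Z$. Our goal is to build the paths that replace geodesics.

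\begin{lem}\label{lem:conical}
The fiber over a conical point $a$ is cell-like.
\end{lem}

\begin{proof}
Choose $g_n\to\infty$ with $g_n^{-1}a\to a'$ and $g_n^{-1}o\to b\neq a'$. By Lemma \ref{lem:dyn}(1), $g_no\to a$. Let $W$ be a compact neighborhood of $a'$ that misses $b$. Let $H$ be the contraction in Remark \ref{rem:AR}, and put $L=\bigcup_{t\in[0,1]}qH_t(q^{-1}W)$. This set is compact and lies in $W\cup X$, so it misses $b$.

Let $U$ be a neighborhood of $a$. For large $n$, the set $g_nW$ is a neighborhood of $a$ and $g_nL\subset U$. Then $g_nH_tg_n^{-1}$ contracts $q^{-1}(g_nW)$ inside $q^{-1}U$. The sets $q^{-1}U$ form a neighborhood basis of the fiber, so the fiber is cell-like.
\end{proof}

\begin{lem}\label{lem:lc}
Let $C\subset M$ be a compact set over which all fibers are cell-like. For each $\epsilon>0$ there is $\rho\in(0,\epsilon]$ such that $B(a,\rho)\cap X\hookrightarrow B(a,\epsilon)\cap X$ is null-homotopic for all $a\in C$.
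\end{lem}

\begin{proof}
Each $b\in C$ has an open neighborhood $V_b\subset B(b,\epsilon/2)$ such that $q^{-1}V_b$ contracts in $q^{-1}B(b,\epsilon/2)$. By Remark \ref{rem:AR}, $V_b\cap X$ contracts in $B(b,\epsilon/2)\cap X$. Choose $\rho$ so that each ball $B(a,\rho)$ with $a\in C$ lies in some $V_b$. For this $b$ we have $B(b,\epsilon/2)\subset B(a,\epsilon)$.
\end{proof}

The next proof combines the usual inductive extension of maps over small sets with the idea of Browder's theorem on continua of fixed points \cite{Bro60}.

\begin{prop}\label{prop:path}
Let $C\subset M$ be a compact set over which all fibers are cell-like. There is $\delta>0$ with the following property. Let $x,y\in G$, and put $u=xo$ and $v=yo$. Call $g\in G$ \emph{blind} if $g^{-1}u$ and $g^{-1}v$ both lie in $B(a_g,\delta)$ for some $a_g\in C$. Then some $S$--path from $x$ to $y$ has no blind vertex.
\end{prop}

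\begin{proof}
Let $n=|S|$. Color $G$ with the colors $1,\dots,n$ so that $gK\cap hK=\emptyset$ for distinct $g,h$ of the same color. Put $\epsilon_n=d(K,M)$. Given $\epsilon_i$, let $\rho_i$ be the number from Lemma \ref{lem:lc}. Choose $\epsilon_{i-1}\in(0,\rho_i/2]$ so that
\[
\diam\bigl(sB(a,\epsilon_{i-1})\bigr)<\rho_i/2\qquad\text{for all }s\in S,\ a\in T.
\]
Put $\delta=\epsilon_0/2$. Since $d(o,M)>\delta$, neither $x$ nor $y$ is blind.

Fix a path $\beta\colon[0,1]\to X$ from $u$ to $v$. By nullity, its image lies in $gB(a_g,\epsilon_0)$ for all but finitely many blind $g$. Give these elements the new color $0$. Let $D_i$ be the union of $Z$ and all sets $gK$ with $g$ blind of color at most $i$. It is closed in $\bar X$.

We construct a continuous map $\Phi\colon\bar X\times[0,1]\to X$ with $\Phi(z,0)=u$ and $\Phi(z,1)=v$ for all $z$, and with
\begin{equation}\label{eq:small}
\Phi\bigl(gK\times[0,1]\bigr)\subset gB(a_g,\epsilon_i)\quad\text{for all blind $g$ of color at most $i$.}
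\end{equation}
On $D_0\times[0,1]$, let $\Phi(z,t)=\beta(t)$. Suppose $\Phi$ is defined over $D_{i-1}$, and let $g$ be blind of color $i$. Then $\Phi$ is already prescribed on the closed set
\[
Y=\bigl((D_{i-1}\cap gK)\times[0,1]\bigr)\cup\bigl(gK\times\{0,1\}\bigr).
\]
A point $z\in D_{i-1}\cap gK$ lies in $hK$ for some blind $h$ of smaller color, and $g^{-1}h\in S$. By \eqref{eq:small}, the path $g^{-1}\Phi(z,\cdot)$ has diameter less than $\rho_i/2$. It starts at $g^{-1}u\in B(a_g,\rho_i/2)$. Hence $\Phi(Y)\subset gB(a_g,\rho_i)\cap X$, and $\Phi|_Y$ is null-homotopic in $gB(a_g,\epsilon_i)\cap X$. This target is an absolute neighborhood retract, so Borsuk's homotopy extension theorem extends $\Phi|_Y$ to a map of $gK\times[0,1]$ into it. The sets $gK$ with $g$ blind of color $i$ are disjoint and finite in number, so this defines $\Phi$ over $D_i$. After $n$ steps, extend $\Phi$ to $\bar X\times[0,1]$, using that $X$ is an absolute retract. By the choice of $\epsilon_n$,
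\begin{equation}\label{eq:nofix}
\Phi(z,t)\neq z\quad\text{whenever $z\in gK$ and $g$ is blind.}
\end{equation}

Let $G_0$ be the set of elements joined to $x$ by an $S$--path without blind vertices. Let $G_1$ be the set of all other elements that are not blind, and suppose $y\in G_1$. The sets $G_0K$ and $G_1K$ are disjoint and closed in $X$. Their intersections $L_0$ and $L_1$ with the image of $\Phi$ are compact, and $u\in L_0$, $v\in L_1$. Choose a continuous function $\tau\colon\bar X\to[0,1]$ equal to $1$ on $L_0$ and to $0$ on $L_1$. The map $z\mapsto\Phi\bigl(z,\tau(z)\bigr)$ has a fixed point, which lies in $L_0\cup L_1$ by \eqref{eq:nofix}. But this map sends $L_0$ to $v$ and $L_1$ to $u$. This contradiction shows that $y\in G_0$.
\end{proof}

\section{The connection among countably many non-conical points}\label{sec:arrows}

This section uses only the convergence action on $T$. Let $\Pi=\{c_1,c_2,\dots\}$ be a finite or countable $G$--invariant set of non-conical points, listed without repetition. We choose shrinking neighborhoods of these points, much as Bowditch chooses annulus systems in \cite{Bow98}, and use them to make $\Pi$ into a directed graph.

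\begin{defn}
The \emph{data of level $k$} are a finite set $E_k\subset\Pi$ and compact neighborhoods $U_k$, $V_k$ of $c_k$ in $T$ such that
\[
V_k\cap E_k=\emptyset,\qquad V_k\neq T,\qquad \theta_k:=d(U_k,T-V_k)>0.
\]
An \emph{arrow of level $k$} is a triple $(\xi,g,k)$ with $g\in G$ and $\xi\in gE_k$. Its \emph{tail} is $\xi$, its \emph{head} is $gc_k$, its \emph{shadow} is $gU_k$, and its \emph{outer shadow} is $gV_k$. For a nonempty set $A\subset T$, an \emph{$A$--arrow} is an arrow whose shadow contains $A$. An \emph{$A$--chain} is a sequence of $A$--arrows in which the head of each is the tail of the next. We allow the empty chain from a point to itself.
\end{defn}

The group $G$ acts on arrows. The outer shadow of an arrow contains its head but not its tail. We want the data to satisfy the following conditions.
\begin{enumerate}
\item[(A1)] If $s\in S$ and $j<k$, then $sc_j\in E_k\cup\{c_k\}$.
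\item[(A2)] If an arrow of level less than $k$ has its tail in $E_k$ and its shadow meets $U_k$, then its head lies in $E_k\cup\{c_k\}$.
\item[(A3)] If $gU_k\cap U_k\neq\emptyset$, and either $g\in S$ or $gE_k\cap E_k\neq\emptyset$, then $gc_k=c_k$.
\item[(A4)] If the head of $\alpha$ is the tail of $\alpha'$ and their shadows meet, then the outer shadow of $\alpha$ contains that of $\alpha'$.
\end{enumerate}

\begin{lem}\label{lem:finite}
Suppose that data of levels at most $m$ satisfy \textup{(A4)}, and consider only arrows of these levels.
\begin{enumerate}
\item If $\xi\in\Pi$ and $L\subset T-\{\xi\}$ is compact, then only finitely many arrows with tail $\xi$ have a shadow that meets $L$.
\item If there is an infinite $A$--chain, then $A$ consists of a single conical point.
\end{enumerate}
\end{lem}

\begin{proof}
For an arrow $(\xi,g,k)$ as in (1), the element $g^{-1}$ sends $\xi$ into the finite set $E_k$, and $g^{-1}L$ meets $U_k$. Since $U_k$ is compact and misses $E_k$, Lemma \ref{lem:dyn}(2) leaves only finitely many possibilities for $g$.

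Let $(\xi_i,g_i,k_i)_{i\geq0}$ be an infinite $A$--chain. The outer shadows decrease by (A4). They decrease strictly, since $\xi_{i+1}$ lies in the $i$th one but not in the next. Hence $g_i\to\infty$. None of the outer shadows contains $\xi_0$, so for every $a\in A$,
\[
d(g_i^{-1}\xi_0,g_i^{-1}a)\geq\min_{k\leq m}\theta_k.
\]
As $\xi_0$ is non-conical, $\liminf d(g_i^{-1}o,g_i^{-1}a)>0$. Thus $a=\lim g_io$ by Lemma \ref{lem:dyn}(1), and $a$ is conical.
\end{proof}

\begin{lem}\label{lem:data}
There are data of all levels satisfying \textup{(A1)--(A4)}.
\end{lem}

\begin{proof}
Suppose the levels less than $k$ have been chosen. Let $E_k$ be the set of points other than $c_k$ that can be reached from $\set{sc_j}{s\in S,\ j<k}$ by $\{c_k\}$--chains of levels less than $k$. Then (A1) holds. No $\{c_k\}$--arrow has tail $c_k$. By Lemma \ref{lem:finite}, every other point is the tail of only finitely many such arrows, and there is no infinite $\{c_k\}$--chain. So $E_k$ is finite by K\"onig's lemma.

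Fix a compact neighborhood $W\neq T$ of $c_k$ that misses $E_k$. Choose a compact neighborhood $V_k\subset W$ of $c_k$ small enough for the next three steps. They apply to any later choice of $U_k\subset V_k$.

First, only finitely many arrows of level less than $k$ have a tail in $E_k$ and a shadow meeting $W$. Require $V_k$ to miss each of these shadows that does not contain $c_k$. An arrow as in (A2) is then a $\{c_k\}$--arrow, so (A2) follows from the definition of $E_k$.

Second, by Lemma \ref{lem:dyn}(2), only finitely many $g$ satisfy both $gE_k\cap E_k\neq\emptyset$ and $gW\cap W\neq\emptyset$. For each of these elements, and for each $g\in S$, require $gV_k\cap V_k=\emptyset$ unless $gc_k=c_k$. This gives (A3).

Third, for $j<k$, consider the elements $g$ with $gc_j\in E_k$. By Lemma \ref{lem:dyn}(2), all but finitely many satisfy $\diam(g^{-1}W)<\theta_j$. Require $\diam(g^{-1}V_k)<\theta_j$ for all of them. Then $V_k\subset gV_j$ whenever $V_k$ meets $gU_j$. By equivariance, this gives (A4) when $\alpha'$ has level $k$ and $\alpha$ has smaller level.

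It remains to choose $U_k$. Consider the arrows $(c_k,g,j)$ with $j\leq k$. By Lemma \ref{lem:dyn}(2), all but finitely many have $gV_j\subset V_k$. The remaining outer shadows are compact and miss $c_k$. Let $U_k\subset\Int V_k$ be a compact neighborhood of $c_k$ disjoint from them. This gives (A4) when $\alpha$ has level $k$ and $\alpha'$ has level at most $k$.
\end{proof}

We fix such data. The next lemma is a confluence argument of the kind familiar from rewriting systems.

\begin{lem}\label{lem:confluence}
Let $h_0,\dots,h_r$ be an $S$--path and let $A\neq\emptyset$. Suppose that $A\subset h_iU_{k_i}$ with $k_i\leq m$ for each $i$. Then there are $A$--chains of levels at most $m$ from $h_0c_{k_0}$ and from $h_rc_{k_r}$ to a common point.
\end{lem}

\begin{proof}
Put $\xi_i=h_ic_{k_i}$. If $k_i=k_{i+1}$, then $\xi_i=\xi_{i+1}$ by (A3). If $k_i<k_{i+1}$, then by (A1) either $\xi_i=\xi_{i+1}$ or $(\xi_i,h_{i+1},k_{i+1})$ is an $A$--arrow with head $\xi_{i+1}$. The case $k_i>k_{i+1}$ is symmetric. So $\xi_0$ and $\xi_r$ are joined by a path of $A$--arrows of levels at most $m$, ignoring directions. Take a shortest such path.

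Suppose two consecutive arrows $(\xi,g,j)$ and $(\xi,h,k)$ of this path point away from their common vertex $\xi$. We may assume $j\leq k$. If $j=k$, then (A3), applied to $h^{-1}g$, shows that their heads agree. If $j<k$, apply (A2) to the arrow $(h^{-1}\xi,h^{-1}g,j)$. Either the heads agree, or $(gc_j,h,k)$ is an $A$--arrow from one head to the other. In each case the path can be shortened, which is impossible. Hence all arrows of the path point toward one of its vertices.
\end{proof}

\begin{lem}\label{lem:Q}
For each $m$ and each $\eta>0$ there is a finite set $Q\subset\Pi$ with the following property. If $d(a,b)\geq\eta$, then every $\{a,b\}$--chain of levels at most $m$ that starts in $\set{sc_k}{s\in S,\ k\leq m}$ is finite and ends in $Q$.
\end{lem}

\begin{proof}
Consider all such chains, as $(a,b)$ ranges over the compact set of pairs with $d(a,b)\geq\eta$. If an arrow with tail $\xi$ occurs in one of them, its shadow meets $T-B(\xi,\eta/2)$. By Lemma \ref{lem:finite}(1), there are finitely many such arrows for each $\xi$. If there were infinitely many finite chains, K\"onig's lemma would give an infinite sequence of arrows all of whose initial segments are among them. Shadows are closed, so by compactness this sequence would be an $\{a,b\}$--chain for one pair with $d(a,b)\geq\eta$. This contradicts Lemma \ref{lem:finite}(2). Let $Q$ be the set of endpoints of the finitely many chains.
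\end{proof}

\section{Main Theorem}

We first prove Theorem \ref{thm:fibers}, then the two equivalences in the Main Theorem, and finally the corollaries. In the next two propositions, $q$ and $\Pi$ are as in Theorem \ref{thm:fibers}, and $\Pi$ is countable. The set $\Pi$ is $G$--invariant, and it consists of non-conical points by Lemma \ref{lem:conical}. So Section \ref{sec:arrows} applies to it.

\begin{prop}\label{prop:jumps}
There are $\eta\in\bigl(0,d(o,M)\bigr)$ and a finite set $Q\subset\Pi$ with the following property. If $x,y\in G$ and the points $u=xo$ and $v=yo$ are distinct, then there is a sequence $x=g_0,\dots,g_r=y$ such that
\begin{enumerate}
\item $d(g_i^{-1}u,g_i^{-1}v)\geq\eta$ for every $i$;
\item for every $i<r$, either $g_i^{-1}g_{i+1}\in S$ or $g_iQ\cap g_{i+1}Q\neq\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
The compact set $C=M-\bigcup_k\Int U_k$ misses $\Pi$. Let $\delta$ be given by Proposition \ref{prop:path}. For some $m$, the balls $B(a,\delta)$ with $a\in C$ and the sets $\Int U_k$ with $k\leq m$ cover $M$. The orbit $Go$ accumulates only on $M$. Hence there is $\eta\in\bigl(0,d(o,M)\bigr)$ such that two distinct points of $Go$ at distance less than $\eta$ lie in one member of this cover, and neither of them is $o$. Let $Q$ be given by Lemma \ref{lem:Q}.

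Take an $S$--path from $x$ to $y$ without blind vertices. Let $g_0,\dots,g_r$ be those of its vertices that satisfy (1), in order. They include $x$ and $y$. Every other vertex $h$ satisfies $\{u,v\}\subset hU_k$ for some $k\leq m$, since it is not blind.

Suppose that $g_i$ and $g_{i+1}$ are not consecutive on the path. Apply Lemma \ref{lem:confluence}, with $A=\{u,v\}$, to the vertices strictly between them. We obtain two chains with a common endpoint $\xi$. The translate of the first chain by $g_i^{-1}$ is a $\{g_i^{-1}u,g_i^{-1}v\}$--chain starting at some $sc_k$ with $s\in S$ and $k\leq m$. Thus $g_i^{-1}\xi\in Q$. In the same way $g_{i+1}^{-1}\xi\in Q$, which proves (2).
\end{proof}

\begin{prop}\label{prop:gf}
Every non-conical point $a\in M$ lies in $GQ$ and is bounded parabolic.
\end{prop}

\begin{proof}
Fix $x\in G$, put $u=xo$, and let
\[
F=\set{g\in G}{d(g^{-1}u,g^{-1}a)\geq\eta}.
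\]
This set contains $x$. It is finite, by nullity and because $a$ is non-conical. We claim that $a\in gQ$ for some $g\in F$.

Choose $y_n\notin F$ such that $v_n=y_no$ converges to $a$ and differs from $u$. Join $x$ to $y_n$ by a sequence as in Proposition \ref{prop:jumps}. After passing to a subsequence in $n$, the last term that lies in $F$ is a fixed element $g$. Let $h_n$ be the next term. If $h_n=h$ for infinitely many $n$, then $d(h^{-1}u,h^{-1}a)\geq\eta$ in the limit, contrary to $h\notin F$. So $h_n\to\infty$. Since $d(h_n^{-1}u,h_n^{-1}v_n)\geq\eta$, nullity and Lemma \ref{lem:dyn}(1) give $h_no\to a$.

For large $n$ we have $g^{-1}h_n\notin S$, and so $h_nQ$ meets $gQ$. Along a further subsequence, $h_nc'=gc$ for fixed $c,c'\in Q$. Lemma \ref{lem:dyn}(2) gives $h_no\to gc$. Hence $a=gc$, as claimed.

For each $c\in Q\cap Ga$ choose $g_c\in G$ with $g_cc=a$, and put
\[
L=\bigcup_{c\in Q\cap Ga}g_c\bigl(T-B(c,\eta)\bigr).
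\]
This is a compact subset of $T-\{a\}$ that does not depend on $x$. With $g$ and $c$ as above, $p=gg_c^{-1}$ lies in $G_a$, and $p^{-1}u=g_cg^{-1}u\in L$ because $g\in F$. Since $x$ was arbitrary, $Go\subset G_aL$. Now apply Lemma \ref{lem:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
Let $\Pi$ be countable. By Lemma \ref{lem:conical} and Proposition \ref{prop:gf}, the set of non-conical points equals both $\Pi$ and $GQ$. These points are bounded parabolic and fall into finitely many orbits. This proves (1).

Let $O_k$ be the union of all open sets $V\subset T$ such that $q^{-1}V$ contracts in $q^{-1}U$ for some open $U\supset V$ of diameter less than $1/k$. Then $\Pi=T-\bigcap_kO_k$ is a countable union of compact sets. If it is uncountable, it therefore contains a Cantor set. Its points are non-conical, whereas a Bowditch compactification has only countably many non-conical points. This proves (2).
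\end{proof}

\begin{prop}
If $\bar X$ is an $\EZ$--compactification, then statements \textup{(2)} and \textup{(3)} of the Main Theorem are equivalent.
\end{prop}

\begin{proof}
In the Bowditch compactification, distinct cosets $gP$ accumulate at distinct parabolic points. So (2) implies (3).

Assume (3). A Hausdorff quotient of a compact metrizable space is metrizable, so $T=\bar X/\PP$ is a convergence compactification. Every fiber with more than one point is the limit set of one of the countably many cosets $gP$. By Theorem \ref{thm:fibers}, $T$ is a Bowditch compactification, and each parabolic point is a collapsed limit set.

Conversely, let $a_P$ be the image of the limit set of $P\in\PP$. By disjointness, the stabilizer of $a_P$ is exactly $P$, and distinct members of $\PP$ give points in distinct orbits. As $po\to a_P$ when $p\to\infty$ in $P$, no element of $P$ is loxodromic. By Lemma \ref{lem:tukia}, $a_P$ is non-conical. Thus the points $a_P$ represent the finitely many orbits of parabolic points, and (2) holds.
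\end{proof}

The following proposition completes the proof of the Main Theorem.

\begin{prop}
If $\bar X$ is radial, then statement \textup{(1)} of the Main Theorem implies statement \textup{(2)}.
\end{prop}

\begin{proof}
Let $T=X\cup\partial(G,\PP)$. Suppose that $x_n,x_n'\in X$ both converge to $z\in Z$, and take $y_n,y_n'$ as in (R2). Join $x_n$ to $y_n$ along $\gamma_{x_n}$, then $y_n$ to $y_n'$ by a geodesic, and then $y_n'$ to $x_n'$ along $\gamma_{x_n'}$. The distances from $o$ to these three quasigeodesics tend to infinity. By Lemma \ref{lem:vis}, $d(x_n,x_n')\to0$ in $T$. Hence all sequences in $X$ that converge to $z$ have one common limit $f(z)$ in $T$. This defines a continuous equivariant surjection $f\colon\bar X\to T$ extending the identity of $X$.

We now compute the fibers. Let $z\in Z$, $a=f(z)$, and $x_n\to z$ with $x_n\in X$.

Suppose $a$ is conical. Choose $g_k\to\infty$ and $\eta>0$, depending only on $a$, with $d(g_k^{-1}o,g_k^{-1}a)>\eta$. There is a subsequence with $d(g_k^{-1}o,g_k^{-1}x_{n_k})>\eta$. By Lemma \ref{lem:vis}, $\gamma_{x_{n_k}}$ passes within a bounded distance of $g_ko$. By (R1) and nullity, $g_ko\to z$ in $\bar X$. So $z$ is determined by $a$, and the fiber is a point.

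Suppose $a$ is parabolic, with $G_a=gPg^{-1}$. By Lemma \ref{lem:bounded}, there are $p_n\in G_a$ such that $p_n^{-1}x_n$ stays in a compact subset of $T-\{a\}$. Since $x_n\to a$ in $T$, we have $p_n\to\infty$, and so $p_n^{-1}o\to a$. Lemma \ref{lem:vis} shows that $\gamma_{x_n}$ passes within a bounded distance of $p_no$. As before, $p_no\to z$ in $\bar X$. Thus the fiber lies in the limit set of $G_a$. The reverse inclusion follows from Lemma \ref{lem:dyn}(2). By nullity, the limit sets of $gPg^{-1}$ and $gP$ agree.

Therefore $f$ induces a continuous bijection from the compact space $\bar X/\PP$ to the Hausdorff space $T$. This is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:abs} and \ref{cor:hyp}]
Corollary \ref{cor:abs} is the case $\PP=\emptyset$ of the Main Theorem. For Corollary \ref{cor:hyp}, let $X$ be a Rips complex of $G$ with a large parameter. Then $X\cup\partial G$ is an $\EZ$--compactification by Bestvina--Mess \cite{BM91}. It is also radial, and it is a convergence compactification. A Hausdorff quotient of $\partial G$ is given by a closed relation, so it induces a Hausdorff quotient of $X\cup\partial G$. The convergence property passes to equivariant Hausdorff quotients. Part (1) now follows from Theorem \ref{thm:fibers}. Part (2) follows from the Main Theorem, since $(G,\{H\})$ is relatively hyperbolic exactly when $H$ is quasiconvex and almost malnormal (see \cite[Section 7]{Bow12}).
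\end{proof}

The last proof uses a form of the $\pi$--convergence property of Papasoglu--Swenson \cite{PS09}. We include the short argument because we need it for points of $X$.

\begin{proof}[Proof of Corollary \ref{cor:cat}]
Assume statement (1). The first two conditions follow from the Main Theorem. Let $\alpha,\alpha'$ be rays from $o$ whose endpoints have Tits angle $\theta<\pi$. The segment $[\alpha(t),\alpha'(t)]$ has length at most $2t\sin(\theta/2)$ by \cite[Proposition II.9.8]{BH99}, so its distance from $o$ tends to infinity. By Lemma \ref{lem:vis} and statement (2), the two endpoints have the same image in $\partial X/\PP$. This is the third condition.

Assume the three conditions. The relation defining $\bar X/\PP$ is closed, so $\bar X/\PP$ is Hausdorff. We verify the convergence property. By compactness of $\bar X$ and density of $X$, it suffices to show the following. If $x_n\in X$, and
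\[
g_no\to z\in\partial X,\qquad g_n^{-1}o\to w\in\partial X,\qquad x_n\to w'\in\bar X,
\]
where $w$ and $w'$ are not identified, then a subsequence of $g_nx_n$ converges to $z$.

Let $y_n$ be the point of $[g_n^{-1}o,x_n]$ closest to $o$. Suppose a subsequence of $y_n$ converges to $y\in\partial X$. Then $w'\in\partial X$. The comparison angles at $o$ between $y_n$ and the two endpoints of the segment are at most $\pi/2$, by \cite[Proposition II.2.4]{BH99}. By lower semicontinuity \cite[Lemma II.9.16]{BH99}, $y$ makes a Tits angle of at most $\pi/2$ with each of $w$ and $w'$. So $w$, $y$ and $w'$ are identified, a contradiction.

Hence $y_n$ is bounded, and $[o,g_nx_n]$ passes within a bounded distance of $g_no$. It follows that $g_nx_n\to z$. Statement (3) holds, and the Main Theorem gives statement (1).
\end{proof}

\end{document}
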